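# Kemer's theorem for algebras with involution and Hopf action holds exactly in the semisimple case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be an infinite field of any characteristic and $H$ a finite-dimensional Hopf algebra. We consider algebras with an action of $H$ and, optionally, a compatible anti-automorphism. We prove that every finitely generated PI algebra of this kind has the identities of an algebra that is finite-dimensional over an extension field if and only if $H$ is semisimple. The positive half extends theorems of Sviridova and Karasik and proves a conjecture of Sviridova on graded involutions. The negative half gives one-generator counterexamples, in characteristic zero as well.

## 1. Introduction

Throughout, $F$ is an infinite field of characteristic $p\ge0$ and algebras are associative. "PI" refers to an ordinary polynomial identity.

### Known results

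Kemer [Ke] proved that a finitely generated PI algebra over $F$ has the same identities as some finite-dimensional algebra. In characteristic zero this has been extended to:

- involutions, by Sviridova [S1] (see [AGK] for superinvolutions);
- gradings by a finite group, by Aljadeff and Kanel-Belov [AB];
- actions of a finite-dimensional *semisimple* Hopf algebra, by Karasik [Ka];
- $\mathbb Z/n$-gradings with a graded involution, for $n$ prime or $n=4$, by Sviridova [S2]. She conjectured the same result, over $F$ itself, for every finite abelian group.

In [AB] and [Ka] the algebra is finite-dimensional over an extension of $F$.

Belov [Be] and Kanel-Belov, Rowen and Vishne [BRV] proved that relatively free affine PI algebras over any field are representable. An appendix of [BRV] is devoted to adapting their method to involutions and gradings.

### Setting and results

Let $H$ be a finite-dimensional Hopf algebra with counit $\varepsilon$. Let $\mathcal H$ be either $H$ itself or an algebra
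$$\mathcal H=H\oplus H\sigma,\qquad \sigma h=\tilde h\sigma,\qquad \sigma^2=g .$$
Here $h\mapsto\tilde h$ is an algebra automorphism and coalgebra anti-automorphism of $H$. The element $g$ is grouplike, $\tilde g=g$, and $\tilde{\tilde h}=ghg^{-1}$.

An *$\mathcal H$-algebra* is an algebra, not necessarily unital, which is an $\mathcal H$-module with
$$h(ab)=\sum (h_{(1)}a)(h_{(2)}b),\qquad \sigma(ab)=\sigma(b)\sigma(a).$$
The free $\mathcal H$-algebra on a set $X$ is the augmentation ideal of the tensor algebra of $\mathcal H\otimes FX$. Identities and T-ideals are taken in this algebra.

For example, $H=F$ with $\sigma$ gives algebras with involution, and $H=(FG)^*$ gives $G$-gradings. If $G$ is abelian, adding $\sigma$ with $\tilde h=h$ and $g=1$ gives graded involutions. A finite group acting by automorphisms and anti-automorphisms corresponds to $H=FG_0$, where $G_0$ is the subgroup that acts by automorphisms.

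**Theorem A.** *Suppose $H$ is semisimple.*

1. *Every finitely generated PI $\mathcal H$-algebra has the same identities as an $\mathcal H$-algebra that is finite-dimensional over an extension field $K$ of $F$.*
2. *One can take $K=F$ if, over $\overline F$, there are only finitely many simple unital $\mathcal H$-algebras of each dimension, up to isomorphism.*
3. *In a free $\mathcal H$-algebra of finite rank, the T-ideals with PI quotient satisfy the ascending chain condition.*

**Theorem B.** *Suppose $H$ is not semisimple. Then A(1) fails for a PI $\mathcal H$-algebra generated by one element. If $p>0$, then A(3) fails in rank one.*

**Corollary C.**

1. *Over any infinite field $F$, including characteristic $2$, a finitely generated algebra with involution that satisfies a nonzero $*$-identity has the $*$-identities of a finite-dimensional $F$-algebra with involution.*
2. *Let $G$ be a finite abelian group with $2|G|\ne0$ in $F$. Every finitely generated $G$-graded PI algebra with graded involution has the graded $*$-identities of one that is finite-dimensional over $F$.*
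3. *For a finite group acting by automorphisms and anti-automorphisms, A(1) holds if and only if $|G_0|\neq0$ in $F$.*

The case $p=0$ of C(1) is the main theorem of [S1], and the case $p=0$ of C(2) is the conjecture from [S2]. To my knowledge, Theorem B is new in every characteristic; it applies already to Sweedler's four-dimensional Hopf algebra over $\mathbb C$. Theorem A goes beyond [Ka] by allowing positive characteristic and anti-automorphisms. In view of [BRV], I claim no priority for representability in the special cases of an involution alone or a grading alone.

The proof of Theorem A follows Kemer's general plan: find an ideal that absorbs traces, apply Shirshov's theorem, and use induction. Replacing indeterminates by substitution operators is an idea of Razmyslov and Zubrilin. The use of Frobenius powers, and the treatment of blocks in decreasing order of size, come from [Be, BRV]. We need neither multilinearization nor a Wedderburn–Malcev decomposition.

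### Results used

Besides standard commutative algebra, we use the following.

- **(F1)** A finitely generated PI algebra satisfies all identities of some $M_n(F)$. This follows from the Razmyslov–Kemer–Braun theorem and Lewin's theorem, or from [Ke].
- **(F2)** (Shirshov; see [Ro].) Let a finitely generated algebra over a commutative ring $C$ satisfy the standard identity of degree $n$. If all words of length at most $n$ in its generators are integral over $C$, it is a finite $C$-module.
- **(F3)** (Razmyslov; see [Ro].) $M_d(F)$ has a multilinear central polynomial $c_d$ that is not an identity and alternates in $d^2$ of its variables. It vanishes on smaller matrices.
- **(F4)** ([Sk, SV].) A finite-dimensional unital $H$-module algebra without nonzero nilpotent invariant ideals is a direct product of $H$-simple algebras.
- **(F5)** ([Mo, Ch. 2].) The left integrals of $H$ form a line, as do the right integrals. If $t$ is a nonzero integral, then $H$ is semisimple if and only if $\varepsilon(t)\ne0$.
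- **(F6)** ([Co].) One-sided ideals of a free algebra are free modules. For a finitely generated free algebra, the rank of such an ideal is bounded in terms of its codimension.

## 2. Proof of Theorem B

The idea is that a non-semisimple action can simulate a derivation. This lets identities encode a definite integral, which finite-dimensional algebras cannot reproduce.

### The algebra

Let $B=B_0\oplus\dots\oplus B_3$, where $B_k=F[u_0,\dots,u_k]$. For $\varphi\in B_k$ and $\psi\in B_l$ define the product as
$$\varphi(u_0,\dots,u_k)\,\psi(u_k,\dots,u_{k+l})\in B_{k+l},$$
or as zero if $k+l>3$. Write $f[u,v]=(f(v)-f(u))/(v-u)$. Then $Df=f[u_0,u_1]$ defines a derivation $D:B_0\to B_1$.

For $\varphi\in\mathbb Z[u_0,\dots,u_3]$ put
$$I(\varphi)=\int_{u_0}^{u_3}\varphi(u_0,w,w,u_3)\,(w-u_0)(u_3-w)\,dw\ \in\ \mathbb Q[u_0,u_3].$$
Let $W\subseteq B_3$ be the $F$-span of the image of $\ker I$. It is closed under multiplication by $u_0$ and $u_3$, so it is an ideal of $B$. It is also closed under reversing the order of the four variables.

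For a polynomial $f$ in one variable put
$$\varphi^f=\varphi(f(u_0),\dots,f(u_3))\,f[u_0,u_1]\,f[u_1,u_2]\,f[u_2,u_3].$$
If $f$ has indeterminate coefficients, a change of variable gives
$$I(\varphi^f)=I(\varphi)(f(u_0),f(u_3)).\tag{2.1}$$
Comparing coefficients in the indeterminates and then specializing them, we obtain $W^f\subseteq W$ for every $f\in B_0$.

The algebra $\bigoplus_{k=0}^3H^{\otimes k}\otimes(B/W)_k$ is an $H$-module algebra, with $H$ acting diagonally on the left regular factors. Let $A$ be the set of its elements $a=a_0+a_1+a_2+a_3$ such that
$$(\varepsilon\otimes\mathrm{id})(a_1)=Da_0 .$$
This is an invariant subalgebra. It is PI, being commutative modulo a nilpotent ideal.

Let $t\neq0$ be a right integral, so that $th=\varepsilon(h)t$. By (F5), $\varepsilon(t)=0$. Hence
$$ta=t\otimes Da_0+(\text{terms of degree at least }2)\qquad(a\in A).$$
Define a linear map $\varphi\mapsto\Phi_\varphi(x)$ on $B_3$ by
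$$u_0^iu_1^ju_2^ku_3^l\longmapsto x^i(tx)\,x^j(tx)\,x^k(tx)\,x^l .$$
Then $\Phi_\varphi(a)=t^{\otimes3}\otimes(\varphi^{a_0}+W)$. The value $a_0=u_0$ occurs, so
$$\Phi_\varphi\text{ is an identity of }A\iff\varphi\in W.\tag{2.2}$$

If $\sigma$ is present, replace $A$ by $A\times A^{\rm op}$, with $h(a,b)=(ha,\tilde hb)$ and $\sigma(a,b)=(b,ga)$. Statement (2.2) remains true, because $\tilde t$ is a multiple of $t$ and $W$ is closed under reversal.

Finally, replace $A$ by the relatively free algebra of rank one in its variety. This does not change the identities in one variable.

### No finite-dimensional algebra satisfies (2.2)

Let $\varphi_{ij}=(u_1-u_0)^i(u_3-u_0)^j$, let $\Phi_{ij}$ be its image, and write $\partial y=yx-xy$. Then
$$\Phi_{ij}=\partial^j\big(\partial^i(tx)\cdot(tx)\cdot(tx)\big),\qquad I(\varphi_{ij})=\frac{(u_3-u_0)^{i+j+3}}{(i+2)(i+3)} .$$
Suppose that $A'$ has dimension $n$ over a field $K\supseteq F$ and satisfies (2.2). At $x=a\in A'$, the map $\partial$ is a $K$-linear operator on $A'$. Therefore
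$$\Phi_{ij}(a)=0\text{ for some }j\quad\Longrightarrow\quad\Phi_{in}(a)=0.\tag{2.3}$$

**Case $p=0$.** The algebra $A'$ satisfies $(i+2)(i+3)\Phi_{i0}=6\Phi_{0i}$. Fix $a\in A'$, and let $\sum_{k=0}^d\mu_kZ^k$ be the minimal polynomial of $\partial$. Then $\sum_k\mu_k\Phi_{i+k,0}(a)=0$ for all $i\ge0$. Thus $f_i(\partial)\Phi_{00}(a)=0$, where
$$f_i(Z)=\sum_{k=0}^d\frac{\mu_kZ^{i+k}}{(i+k+2)(i+k+3)} .$$
The $f_i$ have no common root $\lambda\neq0$ in $\overline K$. Otherwise the rational function
$$y\longmapsto\sum_k\frac{\mu_k\lambda^k}{(y+k+2)(y+k+3)}$$
would have infinitely many zeros, although it has a pole at $y=-d-3$.

So the greatest common divisor of the $f_i$ is a power of $Z$, and (2.3) gives $\Phi_{0n}(a)=0$. Thus $\Phi_{0n}$ is an identity of $A'$. But $\varphi_{0n}\notin W$, a contradiction.

**Case $p>0$.** Let $q>1$ be a power of $p$. We claim that
$$\varphi_{q-2,j}\in W\iff j\ge(p-1)q-1.\tag{2.4}$$
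Put $m=q-2+j$, so that the condition reads $m+3\ge pq$. If it holds, then
$$(q+1)\varphi_{q-2,j}-p(pq-1)\varphi_{pq-3,\,m-pq+3}\in\ker I,$$
and hence $\varphi_{q-2,j}\in W$.

If it fails, let $\lambda(\varphi)$ be $q$ times the coefficient of $u_3^{m+3}$ in $I(\varphi)(0,u_3)$. On a monomial, $\lambda$ is either zero or $q/((k+2)(k+3))$ with $k\le m$. These numbers are $p$-integral. So $\lambda$ reduces to a functional on $B_3$ that kills $W$ and takes the value $1/(q+1)\ne0$ on $\varphi_{q-2,j}$.

This proves (2.4), which contradicts (2.3) as soon as $(p-1)q-1>n$.

**The chain condition.** Let $p>0$, and let $W^{(r)}$ be spanned by the images of those $\varphi$ for which $p^rI(\varphi)$ is $p$-integral. By (2.1), the construction works with $W^{(r)}$ in place of $W$. Each resulting algebra is a quotient of the previous one, so their one-variable identities form an ascending chain.

The union of the $W^{(r)}$ is $B_3$. For $q>p^r$, the functional $\lambda$ with $j=0$ kills $W^{(r)}$ and is nonzero. By (2.2), the chain does not stabilize. ∎

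## 3. Points and types

In §§3–6, $F$ is algebraically closed and $H$ is semisimple. Let $R$ be the tensor algebra of $\mathcal H\otimes FX$, with $X$ finite, and let $R_+$ be its augmentation ideal. Ideals of $\mathcal H$-algebras are always two-sided and $\mathcal H$-invariant.

An ideal of $R$ is *stable* if it is preserved by all $\mathcal H$-endomorphisms sending $X$ into $R_+$. It is *bounded* if, for some $n$, it is an intersection of ideals of codimension at most $n$. Our aim is the following.

**Theorem 3.1.** *The stable ideals containing a given bounded ideal are bounded and satisfy the ascending chain condition.*

A *point* is a maximal ideal $\mathfrak m$ of finite codimension, and its *degree* is this codimension. A point containing a product of ideals contains one of the factors.

For a finite set $\omega$ of points put $J_\omega=\bigcap_{\mathfrak m\in\omega}\mathfrak m$. Then $R/J_\omega=\prod_{\mathfrak m\in\omega}R/\mathfrak m$.

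If $I$ has codimension at most $n$, let $\operatorname{supp}I$ be the set of points containing $I$. By (F4),
$$J_{\operatorname{supp}I}^{\,n}\subseteq I\subseteq J_{\operatorname{supp}I}.$$
When $\sigma$ is present, this uses the fact that the points are the intersections $P\cap\sigma P$ with $P$ a maximal $H$-invariant ideal of finite codimension.

The *type* of $\omega$ records the number of its points of each degree. Order types lexicographically, starting from the largest degree. This is a well-ordering, and it has the following property.

> **(T)** Suppose $\omega=\omega_1\cup\dots\cup\omega_r$, where each $\omega_i$ either consists of points of degree less than $n_i$ or is a single point of degree $n_i$. Then the type of $\omega$ is at most that of a set with degrees $n_1,\dots,n_r$. Equality requires the second alternative for every $i$, with distinct points.

Let $\mathcal K(\tau,n)$ be the intersection of all ideals of codimension at most $n$ whose support has type at most $\tau$. Every bounded ideal contains some $\mathcal K(\tau,n)$.

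The ideal $\mathcal K(\tau,n)$ is stable. Indeed, let $I$ be one of the ideals being intersected and $\phi$ an endomorphism. Taking preimages under $\phi$ does not increase codimension. Each point containing $\phi^{-1}(I)$ contains $\phi^{-1}(\mathfrak m)$ for some $\mathfrak m\in\operatorname{supp}I$. By (T), $\phi^{-1}(I)$ is again one of the ideals being intersected.

### Central elements

Let $\mathcal M\subseteq\operatorname{End}_F R$ be generated by $\mathcal H$ and all left and right multiplications. It is a finitely generated algebra. By Burnside's theorem it maps onto $\operatorname{End}_F(R/\mathfrak m)$ for every point $\mathfrak m$.

Let $Z_d\subseteq R$ be the span of the elements $c_d(\theta_1,\theta_2,\dots)(1)$ with $\theta_i\in\mathcal M$. An element $z\in Z_d$ lies in every point of degree less than $d$. Modulo a point $\mathfrak m$ of degree $d$ it is a scalar, denoted $z(\mathfrak m)$.

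Let $C_d$ be the algebra of functions on the points of degree $d$ generated by these functions $z$ and by the coefficients of the polynomials $\det(\lambda-\theta\mid R/\mathfrak m)^d$, for $\theta\in\mathcal M$.

**Lemma 3.2.**

1. *Elements of $Z_d$ take arbitrary prescribed values at finitely many points of degree $d$.*
2. *The functions given by $Z_d$ form an ideal of $C_d$.*
3. *$C_d$ is finitely generated.*

*Proof.* (1) Choose the $\theta_i$ so that the value at a given point is nonzero. Composing $\theta_1$ with left multiplication by an element supplied by the Chinese remainder theorem kills the values at the other given points.

(2) Closure under products follows because $c_d$ is multilinear and central. Next, multiplying the $d^2$ alternating arguments on the left by $\lambda-\theta$ multiplies $c_d$ by $\det(\lambda-\theta)^d$. Compare coefficients of $\lambda$.

(3) Replace generators of $\mathcal M$ by generic $d\times d$ matrices over a polynomial ring $S$. Then $C_d$ is a quotient of the analogously defined subalgebra $C'\subseteq S$. Let $C''\subseteq C'$ be generated by the determinant coefficients for words of length at most $2d$. By (F2), all elements of the generic matrix algebra, and hence their eigenvalues, are integral over $C''$. So $C'$ lies in the integral closure of $C''$ in $S$, which is a finite $C''$-module. ∎

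### Averaging

This is the only place where semisimplicity is used. Call $y$ *fixed* if $hy=\varepsilon(h)y$ for $h\in H$, and $\sigma y=y$ when $\sigma$ is present. Let $t$ be a left integral with $\varepsilon(t)=1$, and put
$$\nu(a)=\tfrac12(ta+\sigma ta)\quad(p\ne2),\qquad \nu(a)=(ta)(\sigma ta)\quad(p=2).$$
If $\sigma$ is absent, read it as the identity in these formulas. Then $\nu(a)$ is fixed.

Put $\iota=2$ if $p=2$, and $\iota=1$ otherwise. If $a$ is congruent to a scalar $\lambda$ modulo an ideal, then $\nu(a)$ is congruent to $\lambda^\iota$. The same holds in polynomial rings $R[\xi]$, with scalars in $F[\xi]$.

## 4. Operators that multiply by functions

Fix a nonzero type $\tau$ and an integer $s\ge1$. Let $\mathcal S$ consist of the sets $\omega$ of type at most $\tau$ with $\dim R/J_\omega\le s$. It is closed under taking subsets. By (F6), $\dim R/J_\omega^s$ is bounded on $\mathcal S$.

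Let $\Omega\subseteq\mathcal S$ consist of the members of type $\tau$. We assume $\Omega\neq\emptyset$, so it contains every set of type $\tau$. Put $q=1$ if $p=0$; otherwise let $q\ge s$ be a power of $p$.

### 4.1. Paths and weights

A *path* is a sequence $\gamma=(\mathfrak m_0,\dots,\mathfrak m_l)$, with $0\le l<s$, whose underlying set $|\gamma|$ belongs to $\mathcal S$.

Let $\omega\in\mathcal S$, $J=J_\omega$ and $S=R/J$. By (F6), $J^l/J^{l+1}=(J/J^2)^{\otimes_S l}$. Moreover,
$$J/J^2=\operatorname{Tor}_1^R(S,S)=\bigoplus_{\mathfrak m,\mathfrak m'\in\omega}\operatorname{Tor}^R_1(R/\mathfrak m,R/\mathfrak m').$$
Thus $J^l/J^{l+1}=\bigoplus_\gamma G_\gamma$, summed over the paths $(\mathfrak m_0,\dots,\mathfrak m_l)$ in $\omega$, where $G_\gamma$ does not depend on $\omega$. The map induced by passing to a subset of $\omega$ is the projection onto the paths in that subset. Hence:

> **(P)** If $\mathfrak m\in\omega$, $l<s$ and $f\in J_\omega^l\cap J^s_{\omega\setminus\{\mathfrak m\}}$, then the class of $f$ in $J_\omega^l/J_\omega^{l+1}$ involves only paths through $\mathfrak m$.

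Let $w$ be an $F$-valued function on paths. An *operator of weight $w$* is a linear map $T:R\to R$ such that:

- $T$ preserves every stable ideal;
- for every $\omega\in\mathcal S$, it preserves $J_\omega^l$ for $l\le s$ and acts on each summand $G_\gamma$ as the scalar $w(\gamma)$.

Weights add and multiply when operators are added and composed. A product of $s$ operators whose weights vanish on all paths in $\omega$ maps $R$ into $J_\omega^s$.

### 4.2. A lemma on symmetric functions

Fix $r\ge1$. Consider the sequences $a=(a_0,\dots,a_l)$ in $F^2$, with $0\le l<s$, that have at most $r$ distinct nonzero terms. For $u,v\in F^2$, call a polynomial $P$ *admissible* if
$$P(u,v)=1+\sum_{i=1}^2(u_i-v_i)^2\Psi_i(u,v),\qquad \Psi_i(u,v)=\Psi_i(v,u).$$
Products of admissible polynomials are admissible. So the functions
$$w_{Q,P}(a)=Q(a_0)\prod_{j=1}^lP(a_{j-1},a_j),$$
with $Q$ any polynomial and $P$ admissible, span an algebra $\Lambda$. Put
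$$\delta(\lambda_1,\dots,\lambda_r)=\prod_i\lambda_i\prod_{i\ne j}(\lambda_i-\lambda_j).$$

**Lemma 4.1.** *For some $k\ge1$, $\Lambda$ contains the following function $\Theta_r$. It is zero on sequences with fewer than $r$ distinct nonzero terms. On a sequence whose distinct nonzero terms are $b_i=(b_{i1},b_{i2})$, $1\le i\le r$, it equals*
$$\delta(b_{11},\dots,b_{r1})^{qk}\,(b_{12}\cdots b_{r2})^q .$$

*Proof.* We use an interpolation fact. Take finitely many pairs $(b,b')$ with $b\ne b'$, distinct as unordered pairs. An admissible $P$ can have arbitrary Taylor expansions at these pairs, to any finite order. Indeed, at each pair one of the $(u_i-v_i)^2$ is a unit. Interpolate the required expansion of $\Psi_i$ at $(b,b')$ and zero at $(b',b)$, and then symmetrize.

*Step 1: finiteness.* A *pattern* is a sequence $\pi=(\pi_0,\dots,\pi_l)$ in $\{0,\dots,r'\}$, with $l<s$ and $r'\le r$, that contains each of $1,\dots,r'$. Let $Y_\pi=(F^2)^{r'}$. A point $(\beta_1,\dots,\beta_{r'})\in Y_\pi$ gives the sequence $a_j=\beta_{\pi_j}$, where $\beta_0=0$. Every sequence arises this way, so $\Lambda$ embeds in the coordinate ring $B$ of $Y=\bigsqcup_\pi Y_\pi$.

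The algebra $\Lambda$ contains the coordinates of $a_0$. It also contains the coefficients in $\lambda$ of $\prod_j(1+\lambda(a_{j-1,i}-a_{j,i})^2)$. So on each $Y_\pi$ all consecutive differences, and hence all coordinates, are integral over $\Lambda$. Thus $B$ is a finite $\Lambda$-module, and $\Lambda$ is finitely generated by the Artin–Tate lemma.

Regard $\delta=\delta(\beta_{11},\dots,\beta_{r1})$ and $\rho=\prod_i\beta_{i2}$ as elements of $B$, equal to zero on the components with $r'<r$. Take a point $(b_1,\dots,b_r)$ of $Y$ at which $\delta\neq0$. Let $\mathfrak n\subset\Lambda$ be the maximal ideal below it.

*Step 2: the fibre over $\mathfrak n$.* A *jump* of a sequence is an unordered pair of distinct consecutive terms. The functions in $\Lambda$ determine the first term of a sequence. They also determine the multiplicity of each jump: to compare two sequences, take $P=\lambda$ on one jump and $P=1$ on all the others.

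So all points of $Y$ over $\mathfrak n$ give the same first term, the same jump multiplicities, and the same nonzero terms $b_1,\dots,b_r$. Relabelling coordinates identifies each of their completed local rings with
$$\mathcal O=F[[\beta_1-b_1,\dots,\beta_r-b_r]].$$
In each copy, $w_{Q,P}$ has the same expression
$$Q(\beta_{i_0})\prod_{0\le i<j\le r}P(\beta_i,\beta_j)^{\mu_{ij}} .$$
Therefore the $\mathfrak n$-adic completion $\widehat\Lambda$ is a closed subring of the diagonal copy of $\mathcal O$ in $\widehat B=\prod\mathcal O$.

*Step 3: $q$-th powers.* Let $x$ be a coordinate of some $\beta_i$, $i\ge1$. If the sequence is constant, choosing $Q$ gives $x\in\widehat\Lambda$. Otherwise $b_i$ lies on a jump of some multiplicity $\mu$, with $1\le\mu<s$. Interpolation and closedness then give $(1+\lambda x)^\mu\in\widehat\Lambda$ for all $\lambda\in F$.

Extracting a coefficient gives $x\in\widehat\Lambda$ if $p=0$. If $p>0$, it gives $x^{q'}\in\widehat\Lambda$, where $q'$ is the largest power of $p$ dividing $\mu$. In all cases $x^q\in\widehat\Lambda$. Hence $\delta^q,\rho^q\in\widehat\Lambda$.

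*Step 4: the conductor.* Let $\Lambda'=\Lambda[\delta^q,\rho^q]$. By Step 3, the finite $\Lambda$-module $\Lambda'/\Lambda$ vanishes at $\mathfrak n$. Its annihilator $\mathfrak f\subseteq\Lambda$ is an ideal of $\Lambda'$, and it has no zero on $Y$ where $\delta\ne0$. Every maximal ideal of $\Lambda'$ comes from $Y$, so the Nullstellensatz gives $\delta^{qk}\in\mathfrak f$ for some $k\ge1$. Then $\delta^{qk}\rho^q\in\Lambda$. ∎

### 4.3. Substitutions

Let $y=(y_1,y_2)$ be a pair of fixed elements of $R$. Evaluate commutative polynomials at $y$ by writing monomials in the order $y_1^iy_2^j$. For admissible $P$, write
$$(u_i-v_i)\Psi_i(u,v)=\sum_k\alpha_{ik}(u)\beta_{ik}(v),$$
and define an $\mathcal H$-endomorphism by
$$\phi_P(x)=x+\sum_{i,k}\alpha_{ik}(y)\,[y_i,x]\,\beta_{ik}(y)\qquad(x\in X).$$
Fix an expression of $\Theta_r$ as a sum of functions $w_{Q,P}$. Let $E_y$ be the corresponding sum of the maps $f\mapsto Q(y)\phi_P(f)$. It preserves stable ideals.

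**Lemma 4.2.** *Suppose $y_1,y_2$ are scalars modulo each point of $\omega\in\mathcal S$, and $y$ takes at most $r$ nonzero values on $\omega$. Then $E_y$ preserves the powers of $J=J_\omega$. For each path $\gamma$ in $\omega$, it acts on $G_\gamma$ as $\Theta_r(y(\mathfrak m_0),\dots,y(\mathfrak m_l))$.*

*Proof.* The map $\phi_P$ is the identity modulo $J$, so $\phi_P-\mathrm{id}$ induces a derivation $R\to J/J^2$. Let $\rho_i$ be the bimodule endomorphism of $J/J^2$ that multiplies the $(\mathfrak m,\mathfrak m')$ summand by $(u_i-v_i)\Psi_i(u,v)$, where $u=y(\mathfrak m)$ and $v=y(\mathfrak m')$. We claim that
$$\phi_P(f)-f\equiv\sum_i\rho_i([y_i,f])\pmod{J^2}.$$
Both sides are derivations, so it suffices to check generators. For $f=hx$ the formula holds because the $y_i$ are $H$-invariant. Applying $\sigma$ changes the sign of the commutator and exchanges $u$ and $v$. These two changes cancel, since $(u_i-v_i)\Psi_i$ is antisymmetric. So the formula also holds for $f=h\sigma x$.

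It follows that $\phi_P$ acts on the $(\mathfrak m,\mathfrak m')$ summand of $J/J^2$ as $P(u,v)$. On $J^l/J^{l+1}$ it acts as the $l$-th tensor power of this map. Left multiplication by $Q(y)$ contributes the factor $Q(y(\mathfrak m_0))$. ∎

If $y_1,y_2$ are fixed elements of a polynomial ring $R[\xi]$, the same formulas define $E_y:R\to R[\xi]$. Every specialization of this map preserves stable ideals. Since $F$ is infinite, so does every coefficient.

### 4.4. Treating the degrees one at a time

Let $d_1>\dots>d_m$ be the degrees occurring in $\tau$, with multiplicities $r_1,\dots,r_m$. For $\omega\in\mathcal S$, let $\omega_i$ be its set of points of degree $d_i$. Call $\omega$ *$j$-full* if $|\omega_i|=r_i$ for all $i\le j$. Every set in $\mathcal S$ is $0$-full, and the $m$-full sets form $\Omega$.

The order on types has two consequences.

- If $\omega$ is $(j-1)$-full, its points outside $\omega_1\cup\dots\cup\omega_{j-1}$ have degree at most $d_j$, and $|\omega_j|\le r_j$.
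- If $\omega\in\mathcal S$ has a $j$-full subset, then $\omega$ is $j$-full, with the same $\omega_1,\dots,\omega_j$.

Put $e=\iota q$, which is $1$ or a power of $p$. Let $C^{(j)}$ be the algebra of functions on $j$-full sets spanned by
$$\omega\longmapsto\prod_{i\le j}\ \prod_{\mathfrak m\in\omega_i}b_i(\mathfrak m)^e,\qquad b_i\in C_{d_i}.$$
In particular $C^{(0)}=F$. For $i\le j$ and $b\in C_{d_i}$, the algebra $C^{(j)}$ contains every symmetric polynomial in the $b(\mathfrak m)^e$, $\mathfrak m\in\omega_i$. To see this, take $b_i=\lambda-b$ and compare coefficients.

For $c\in C^{(j)}$, let $[c]_j$ be the function on paths equal to $c(|\gamma|)$ if $|\gamma|$ is $j$-full, and zero otherwise.

**Proposition 4.3.** *Let $\omega^0\in\Omega$ and $0\le j\le m$. There is $f_j\in C^{(j)}$ with $f_j(\omega^0)\ne0$ such that $[c]_j$ is the weight of an operator for every $c\in f_jC^{(j)}$.*

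*Proof.* Take $f_0=1$. Suppose $f_{j-1}$ has been found. For $i\le j$, choose $z_i\in Z_{d_i}$ with distinct nonzero values on $\omega^0_i$.

The element $z_j$ need not be scalar at points of higher degree, so we multiply it by an element vanishing there. For $(j-1)$-full $\omega$, put
$$\chi_\omega=f_{j-1}(\omega)\prod_{i<j}\ \prod_{\mathfrak m\in\omega_i}\big(z_i(\mathfrak m)^e-z_i^e\big)=\sum_\alpha\kappa_\alpha(\omega)z^\alpha ,$$
where $z^\alpha=z_1^{\alpha_1}\cdots z_{j-1}^{\alpha_{j-1}}$. Each $\kappa_\alpha$ lies in $f_{j-1}C^{(j-1)}$, and $\kappa_0(\omega^0)\neq0$. The element $\chi_\omega$ lies in every point of $\omega$ of degree greater than $d_j$.

*Construction of the operator.* Fix $c\in C^{(j-1)}$ and $b\in C_{d_j}$. Choose operators $T_\alpha$ of weights $[\kappa_\alpha]_{j-1}$. Let $U$ be the product of $s-1$ operators of weight $[f_{j-1}]_{j-1}$ and one of weight $[f_{j-1}c]_{j-1}$. Then $U(R)\subseteq M'$, where
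$$M'=\bigcap\{J_\omega^s:\ \omega\in\mathcal S\text{ is not }(j-1)\text{-full}\}.$$
Each $T_\alpha$ preserves $M'$. If $\omega$ is $(j-1)$-full, (P) gives
$$(T_\alpha-\kappa_\alpha(\omega))(M'\cap J_\omega^l)\subseteq M'\cap J_\omega^{l+1}\qquad(l<s).\tag{4.1}$$

By Lemma 3.2(2), some $z\in Z_{d_j}$ gives the function $z_jb$. Introduce commuting indeterminates $\xi_\alpha$ and put
$$\chi=\sum_\alpha\xi_\alpha z^\alpha,\qquad y=\big(\nu(\chi^sz_j),\ \nu(\chi^sz)\big).$$
Form $E_y=\sum_{\mathbf n}\xi^{\mathbf n}E_{\mathbf n}$ with $r=r_j$. Fix an order of the indices $\alpha$, and define
$$T=\sum_{\mathbf n}\Big(\prod_\alpha T_\alpha^{n_\alpha}\Big)UE_{\mathbf n}.$$
The sum is finite on each element of $R$. The map $T$ preserves stable ideals and has image in $M'$. So it induces zero on $R/J_\omega^s$ whenever $\omega\in\mathcal S$ is not $(j-1)$-full.

*Its action at a $(j-1)$-full set $\omega$.* Put $J=J_\omega$ and $\eta_\alpha=\xi_\alpha-\kappa_\alpha(\omega)$. Expand $E_y=\sum\eta^{\mathbf n}E'_{\mathbf n}$. Translating the variables one at a time respects the fixed order, so
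$$T=\sum_{\mathbf n}\Big(\prod_\alpha(T_\alpha-\kappa_\alpha(\omega))^{n_\alpha}\Big)UE'_{\mathbf n}.\tag{4.2}$$

If $\mathfrak m\in\omega$ has degree greater than $d_j$, then $\chi\in\mathfrak m[\eta]+(\eta)$, and so $y_i\in\mathfrak m[\eta]+(\eta)^s$. At every other $\mathfrak m\in\omega$, the $y_i$ are congruent modulo $\mathfrak m[\eta]$ to elements of $F[\eta]$. Thus the $y_i$ are central modulo $J[\eta]+(\eta)^s$, and every $\phi_P$ is the identity modulo this ideal. Consequently
$$E'_{\mathbf n}(J^l)\subseteq J^l\qquad\text{for }|\mathbf n|<s.$$

By (4.1), the terms of (4.2) with $|\mathbf n|\ge s$ have image in $J^s$. The terms with $0<|\mathbf n|<s$ preserve $J^s$ and map $J^l$ into $J^{l+1}$ for $l<s$. So $T$ preserves $J^l$ for $l\le s$, and acts on each $G_\gamma$ as $UE'_0$ does.

The map $E'_0$ is the specialization of $E_y$ at $\xi=\kappa(\omega)$, and Lemma 4.2 applies to it. The specialized $y$ vanishes at the points of $\omega\setminus\omega_j$. For $\mathfrak m\in\omega_j$,
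$$y(\mathfrak m)=(\lambda_{\mathfrak m},\ \lambda_{\mathfrak m}b(\mathfrak m)^\iota),\qquad \lambda_{\mathfrak m}=(\kappa_0(\omega)^sz_j(\mathfrak m))^\iota .$$
Therefore $T$ has weight $\big[f_j\,c\prod_{\mathfrak m\in\omega_j}b(\mathfrak m)^e\big]_j$, where
$$f_j=f_{j-1}^s\ \delta\big((\lambda_{\mathfrak m})_{\mathfrak m\in\omega_j}\big)^{qk}\prod_{\mathfrak m\in\omega_j}\lambda_{\mathfrak m}^q$$
and $k$ is given by Lemma 4.1.

This function does not depend on $b$ or $c$, and it is nonzero at $\omega^0$. It lies in $C^{(j)}$, being the product of an element of $C^{(j-1)}$ and a symmetric polynomial in the $z_j(\mathfrak m)^e$. The functions $c\prod b(\mathfrak m)^e$ span $C^{(j)}$, so the induction is complete. ∎

Put
$$C=C^{(m)},\qquad M=\bigcap_{\omega\in\mathcal S\setminus\Omega}J_\omega^s .$$

**Corollary 4.4.** *There is an ideal $\mathfrak c\subseteq C$ without common zeros on $\Omega$ such that every $c\in\mathfrak c$ has an operator $T$ of weight $[c]_m$ with $T(R)\subseteq M$. This operator satisfies*
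$$(T-c(\omega))(M\cap J_\omega^l)\subseteq J_\omega^{l+1}\qquad(\omega\in\Omega,\ l<s).$$

*Proof.* Take the $s$-th power of the ideal generated by the functions $f_m$, as $\omega^0$ varies. Use sums of products of $s$ operators from Proposition 4.3. The displayed inclusion follows from (P). ∎

## 5. An Artin–Rees argument

The operators just constructed multiply by functions only up to terms of higher order. This section shows that this is enough.

Let $C$ be a finitely generated commutative $F$-algebra, $\mathfrak c$ an ideal, and $N$ a finite $C$-module with submodules $L=L_0\supseteq\dots\supseteq L_s=0$. Let $\mathcal D$ be a family of $C$-linear maps $T:N\to L$. Assume that each comes with a *symbol* $c\in\mathfrak c$ such that $(T-c)L_i\subseteq L_{i+1}$ for $i<s$, and that every element of $\mathfrak c$ occurs as a symbol.

For an ideal $\mathfrak a\subseteq\mathfrak c$, let $\mathcal D_{\mathfrak a}$ consist of the maps with symbol in $\mathfrak a$. For an $F$-subspace $V\subseteq L$, put $V_i=V\cap L_i$. Products of sets denote linear spans. Writing each $T$ as $c+(T-c)$, we obtain, for $k\ge1$,
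$$\mathcal D_{\mathfrak a}^kV_i+L_{i+1}=\mathfrak a^kV_i+L_{i+1},\qquad \mathcal D_{\mathfrak a}^{k+s}L\subseteq\mathfrak a^kL.\tag{5.1}$$

**Lemma 5.1.** *Let $\mathcal DV\subseteq V\subseteq L$. For all $i\le s$ and $k\ge1$ there is $k'$ with*
$$V\cap(L_i+\mathfrak a^{k'}L)\subseteq V_i+\mathcal D_{\mathfrak a}^kV .$$

*Proof.* The case $i=0$ is trivial. Assume the statement for $i$. The Artin–Rees lemma in $L/L_{i+1}$ gives $k_1\ge k$ with
$$CV_i\cap(L_{i+1}+\mathfrak a^{k_1}L)\subseteq\mathfrak a^kV_i+L_{i+1}.$$
Choose $k'\ge k_1$ that works for $i$ and the exponent $k_1+s$.

Let $v\in V\cap(L_{i+1}+\mathfrak a^{k'}L)$. Write $v=v'+v''$, with $v'\in V_i$ and
$$v''\in\mathcal D_{\mathfrak a}^{k_1+s}V\subseteq\mathfrak a^{k_1}L\cap\mathcal D_{\mathfrak a}^kV.$$
Then $v'\in\mathfrak a^kV_i+L_{i+1}=\mathcal D_{\mathfrak a}^kV_i+L_{i+1}$. Since $V$ is $\mathcal D$-stable, $v'\in\mathcal D_{\mathfrak a}^kV+V_{i+1}$. ∎

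**Lemma 5.2.** *Let $V\subseteq V'\subseteq L$ be $\mathcal D$-stable. Suppose that for some $k$ we have $\mathfrak c^kV_i'\subseteq CV_i+L_{i+1}$ for all $i<s$. Then $V'\cap\mathfrak c^{k'}N\subseteq V$ for some $k'$.*

*Proof.* By (5.1), $\mathfrak cV_i\subseteq V_i+L_{i+1}$. Hence $\mathcal D^{k+1}V_i'\subseteq V_i+V_{i+1}'$, and so $\mathcal D^{s(k+1)}V'\subseteq V$. Apply Lemma 5.1 to $V'$ with $i=s$ and $\mathfrak a=\mathfrak c$, and then the Artin–Rees lemma to $L\subseteq N$. ∎

Let $\Delta$ be the kernel of multiplication $C\otimes_FC\to C$. For a subspace $W\subseteq N$ put
$$W^{[k]}=\{f\in N:\ 1\otimes f\in C\otimes W+\Delta^k(C\otimes N)\}.$$

**Lemma 5.3.** *If $\mathcal DW\subseteq V\subseteq W\cap L$, then $W^{[k]}\cap L\cap\mathfrak c^{k'}N\subseteq V$ for some $k$ and $k'$.*

*Proof.* Tensor all the data on the left with $C$, using the maps $\sum c_i\otimes T_i$. Apply Lemma 5.1 and (5.1) over $C\otimes C$, with $\mathfrak a=\Delta\,(C\otimes\mathfrak c)$. We get $k$ such that, for all $i$,
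$$(C\otimes V)\cap\big(C\otimes L_i+\mathfrak a^k(C\otimes L)\big)\subseteq C\otimes V_i+\mathfrak a(C\otimes L).\tag{5.2}$$

The space $V'=W^{[k]}\cap L$ is $\mathcal D$-stable and contains $V$. Let $f\in V'_i$, and write $1\otimes f=w+w'$ with $w\in C\otimes W$ and $w'\in\Delta^k(C\otimes N)$.

Let $T$ be a product of $k+s+1$ members of $\mathcal D$. Then $TN\subseteq\mathfrak c^kL$, so $(1\otimes T)w'\in\mathfrak a^k(C\otimes L)$. Thus $(1\otimes T)w$ lies in the left side of (5.2). Multiplication $C\otimes N\to N$ kills $\Delta(C\otimes N)$, and applying it gives $Tf\in CV_i$.

By (5.1), $\mathfrak c^{k+s+1}V_i'\subseteq CV_i+L_{i+1}$. Now apply Lemma 5.2. ∎

## 6. Proof of Theorem 3.1

We first recall a standard fact.

**Lemma 6.1.** *Let $N$ be a finite module over a finitely generated commutative $F$-algebra $C$. For some $\ell$ we have $\bigcap_{\mathfrak n}\mathfrak n^\ell N=0$, where $\mathfrak n$ runs over the maximal ideals. The dimensions of the $N/\mathfrak n^\ell N$ are bounded.*

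*Proof.* For the first assertion, primary decomposition reduces us to the case of one associated prime. Then $N$ is torsion-free over a Noether normalization $C_0$ of $C/\operatorname{Ann}N$, so it embeds in a free $C_0$-module. Hence $\bigcap\mathfrak n_0N=0$ over the maximal ideals of $C_0$.

If $\ell$ elements generate $N$ over $C_0$, each $N/\mathfrak n_0N$ has dimension at most $\ell$. So $\bigcap_{\mathfrak n}\mathfrak n^\ell N$ maps to zero in it. The second assertion follows by counting monomials in generators of $C$. ∎

Return to the setting of §4. Let $\widetilde\Omega$ be the set of orderings $(\mathfrak m_1,\dots,\mathfrak m_r)$ of members of $\Omega$ by nonincreasing degree. Let $\widetilde C$ be the algebra of functions on $\widetilde\Omega$ generated by the $b(\mathfrak m_i)$, with $b\in C_{\deg\mathfrak m_i}$.

By Lemma 3.2, $\widetilde C$ is finitely generated. It is integral over $C$, since $C$ contains the symmetric polynomials described in §4.4. So $\widetilde C$ is a finite $C$-module, and $C$ is finitely generated by the Artin–Tate lemma.

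Write $f\mapsto\bar f$ for the map $R\to\prod_{\omega\in\widetilde\Omega}R/J_\omega^s$, and put
$$N=\widetilde C\,\overline R,\qquad L=\widetilde C\,\overline M .$$
The algebra $N$ satisfies a standard identity. Each $\bar f$ is integral over $\widetilde C$: apply the Cayley–Hamilton theorem to left multiplication by $f$ on each $R/\mathfrak m_i$, multiply the resulting polynomials, and take the $s$-th power. By (F2), $N$ is a finite $\widetilde C$-module, hence a finite $C$-module.

Let $L_i$ consist of the elements of $L$ with every component in $J_\omega^i/J_\omega^s$. The operators of Corollary 4.4 act componentwise on the product. They induce a family $\mathcal D$ of $C$-linear maps $N\to L$ satisfying the assumptions of §5.

**Lemma 6.2.** *For every $k$ there are $\tau'<\tau$ and $n'$ such that $\mathcal K=\mathcal K(\tau',n')$ satisfies $\mathcal K\subseteq M$ and $\overline{\mathcal K}\subseteq\mathfrak c^kN$.*

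*Proof.* Only finitely many types occur in bounded codimension. So it suffices to write $M$, and the preimage of $\mathfrak c^kN$, as intersections of ideals of bounded codimension whose supports have type less than $\tau$. For $M$ this is its definition.

For the other ideal, apply Lemma 6.1 to the $\widetilde C$-module $N/\mathfrak c^kN$. Nilpotent extensions do not change the support. It therefore suffices to show that
$$\omega'=\operatorname{supp}\ker(R\to N/\mathfrak nN)$$
has type less than $\tau$ for every maximal ideal $\mathfrak n\supseteq\mathfrak c$ of $\widetilde C$.

The map $R\to N/\mathfrak nN$ is onto, so each $\mathfrak m'\in\omega'$ gives a surjection $N\to R/\mathfrak m'$. Let $N_i$ be the kernel of $N\to\prod_{\widetilde\Omega}R/\mathfrak m_i$. The product of the $N_i$ is nilpotent, so the surjection kills some $N_i$. Thus $\omega'=\bigcup_i\omega'_{(i)}$, where $\omega'_{(i)}$ consists of the points whose surjection kills $N_i$.

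Fix $i$ and let $d=\deg\mathfrak m_i$. For $d'>d$, the image of $Z_{d'}$ lies in $N_i$. By Lemma 3.2(1), all points of $\omega'_{(i)}$ have degree at most $d$.

For $z\in Z_d$ we have $\bar z-z(\mathfrak m_i)\in N_i$. So $z$ has the same value at all points of $\omega'_{(i)}$, namely the residue of the function $z(\mathfrak m_i)$ modulo $\mathfrak n$.

Suppose $\omega'_{(i)}$ contains a point $\mathfrak m_i'$ of degree $d$. By Lemma 3.2(1), this is its only point. Choose $z\in Z_d$ with $z(\mathfrak m_i')\ne0$. Applying the previous paragraph to $z$ and $zb$ shows that
$$b(\mathfrak m_i)\equiv b(\mathfrak m_i')\pmod{\mathfrak n}\qquad\text{for all }b\in C_d .$$

By (T), the type of $\omega'$ is at most $\tau$. If it were equal to $\tau$, then $(\mathfrak m_1',\dots,\mathfrak m_r')$ would lie in $\widetilde\Omega$, and $\mathfrak n$ would be the kernel of evaluation there. This is impossible, because $\mathfrak c$ has no common zero on $\Omega$. ∎

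*Proof of Theorem 3.1.* We prove the theorem for the bounded ideals $\mathcal K(\tau,s)$, for all $s$, by induction on $\tau$. For the zero type the ideal is $R$. If $\Omega$ is empty, then $\mathcal K(\tau,s)=\mathcal K(\tau',s)$ for some $\tau'<\tau$. So assume $\Omega\ne\emptyset$.

Let $\Gamma\supseteq\mathcal K(\tau,s)$ be stable. Then
$$\Gamma\supseteq\bigcap_{\omega\in\mathcal S}J_\omega^s=M\cap\ker(R\to N).$$
Consequently
$$f\in M,\quad\bar f\in\overline{\Gamma\cap M}\quad\Longrightarrow\quad f\in\Gamma.\tag{6.1}$$

*Boundedness.* Put $W=\overline\Gamma$ and $V=\overline{\Gamma\cap M}$. Then $\mathcal DW\subseteq V$. Take $k,k'$ from Lemma 5.3, and let $\Gamma^\sharp\supseteq\Gamma$ be the preimage of $W^{[k]}$ in $R$.

The $\mathcal H$-algebra $(C\otimes N)/\Delta^k(C\otimes N)$ is a finite module over $C\otimes1$. Let $B$ be the image of $C\otimes R$ in it, modulo the image of $C\otimes\Gamma$. Then $B$ is an $\mathcal H$-algebra finite over $C$, and $\Gamma^\sharp=\ker(R\to B)$. By Lemma 6.1, $\Gamma^\sharp$ is a bounded ideal.

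Take $\mathcal K$ from Lemma 6.2 for the exponent $k'$. Lemma 5.3 and (6.1) give $\Gamma^\sharp\cap\mathcal K\subseteq\Gamma$. Hence
$$\Gamma=\Gamma^\sharp\cap(\Gamma+\mathcal K).$$
The stable ideal $\Gamma+\mathcal K$ is bounded by induction, so $\Gamma$ is bounded.

*The chain condition.* Let $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$ be stable ideals containing $\mathcal K(\tau,s)$, with union $\Gamma$. Put $V'=\overline{\Gamma\cap M}$ and $V=\overline{\Gamma_n\cap M}$. Since $N$ is Noetherian, we can choose $n$ so that $CV_i'=CV_i$ for all $i$.

Lemmas 5.2 and 6.2 and (6.1) give $\mathcal K=\mathcal K(\tau',n')$, with $\tau'<\tau$, such that $\Gamma\cap\mathcal K\subseteq\Gamma_n$. By induction, $\Gamma_j+\mathcal K=\Gamma+\mathcal K$ for some $j\ge n$. The modular law gives $\Gamma_j=\Gamma$. ∎

## 7. Proofs of Theorem A and Corollary C

Since $F$ is infinite, forming the ideal of identities commutes with field extension. By (F5), $H$ remains semisimple over $\overline F$. We therefore work over $\overline F$, and descend at the end of the proof of A(2).

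Let $\Gamma\subseteq R_+$ be a T-ideal with PI quotient. By (F1), it contains the intersection of the kernels of all ordinary homomorphisms $R\to M_n(\overline F)$, for some $n$. Each such kernel $I$ contains the invariant ideal $\{f:\mathcal Hf\subseteq I\}$, of codimension at most $n^2\dim\mathcal H$. So $\Gamma$ contains a bounded ideal. Theorem 3.1 now proves **A(3)** and shows that $\Gamma$ is bounded.

Let $A$ be a PI $\mathcal H$-algebra with $|X|$ generators, and let $\Gamma$ be its ideal of identities in the variables $X$. Then $A_0=R_+/\Gamma$ has the same identities as $A$. Write $\Gamma=\bigcap I_\alpha$, with all codimensions at most some $n$. Then $A_0$ is a subdirect product of the algebras $A_\alpha=R_+/(I_\alpha\cap R_+)$.

**Proof of A(1).** Enlarge each $A_\alpha$ to dimension $n$ by adding a trivial module with zero multiplication. Their product is free of rank $n$ over $\prod_\alpha\overline F$. The structure constants of the multiplication and the action, together with the coordinates of the generators of $A_0$, generate a finitely generated reduced commutative algebra.

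This commutative algebra embeds in a finite power of some field $K\supseteq\overline F$. Hence $A_0$ embeds in an $\mathcal H$-algebra finite-dimensional over $K$. The $K$-span of $A_0$ contains $A_0$ and is a quotient of $K\otimes A_0$, so it has the same identities as $A_0$.

**Proof of A(2).** By (F4), each $A_\alpha$ has an ideal $J$ with $J^n=0$ such that $S=A_\alpha/J$ is a product of simple unital $\mathcal H$-algebras. By hypothesis, only finitely many $S$ occur.

Let $R_+'$ be free on $n+|X|$ variables. For each $S$, fix a surjection $R_+'\to S$ that sends the first $n$ variables to a spanning set and the rest to zero. Let $Q_S$ be its kernel.

This surjection lifts to a surjection onto each corresponding $A_\alpha$. Indeed, lift the first $n$ images, and send the other variables to the generators of $A_\alpha$, corrected by linear combinations of those lifts so as to lie in $J$. Thus $A_\alpha$ is a quotient of
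$$R_+'\big/\big(Q_S^n+(\operatorname{Id}(A)\cap R_+')\big).$$
This algebra is finite-dimensional by (F6), and it satisfies the identities of $A$. The product of these finitely many algebras has exactly the identities of $A$.

The product is defined over a finite extension $E$ of $F$. Its $E$-form has the same identities with coefficients in $F$, and it is finite-dimensional over $F$. ∎

**Proof of Corollary C.**

(1) The algebra is PI by Amitsur's theorem [Am]. Over $\overline F$, a finite-dimensional simple algebra with involution is either $M_d\times M_d^{\rm op}$ with the exchange involution, or $M_d$ with the transpose or symplectic involution. This also holds for $p=2$, since a nondegenerate symmetric bilinear form is then either alternating or has an orthonormal basis. So A(2) applies.

(2) Over $\overline F$, the algebra $\mathcal H$ is the group algebra of $G'=\widehat G\times\mathbb Z/2$, whose order is invertible. The Jacobson radical is $G'$-invariant, so finite-dimensional simple unital $\mathcal H$-algebras are semisimple as algebras. There are finitely many semisimple algebras $S$ of each dimension.

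Each $S$ carries finitely many $G'$-actions up to isomorphism, by Weil's rigidity argument [We]. Namely, $H^1(G',\operatorname{Lie}\operatorname{Aut}S)=0$, so every $\operatorname{Aut}S$-orbit in the variety of actions is open. Again A(2) applies.

(3) This follows from Theorems A and B and Maschke's theorem. ∎
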